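\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\sg}{sg}
\numberwithin{equation}{section}

\title{Gaussian posets with a least element are minuscule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
MacMahon's product formula for plane partitions in a box extends to partitions on every minuscule poset. We prove the converse for posets with a least element: if the partitions of height at most $m$ are counted by a product of cyclotomic polynomials for infinitely many $m$, then the poset is minuscule. For such posets this answers the question of Proctor and Stanley on the classification of Gaussian posets. It applies in particular to higher dimensional partitions of any shape and with any group of coordinate symmetries.
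\end{abstract}

\maketitle

\section{Introduction}

A \defn{plane partition} in an $(a,b,m)$-box is an $a\times b$ array $\pi$ with entries in $\{0,\ldots,m\}$ which decrease weakly along rows and columns. If $|\pi|$ is the sum of the entries, then MacMahon's box formula \cite{MacMahon} reads
\begin{equation}
\label{eq: box}
\sum_\pi q^{|\pi|}=\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}.
\end{equation}
MacMahon's guess for arrays of higher dimension is false \cite{ABMM}. Closed formulas in higher dimensions have been found by changing the statistic, as in the work of Amanov and Yeliussizov \cite{AY}, or by passing to a thin subclass, such as the fully complementary partitions of Schreier-Aigner \cite{SA}. This leaves the question for which arrays the formula \eqref{eq: box} itself survives.
\medskip

The natural setting for this question is that of posets. For a finite poset $P$ let
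\[
F_m(q)=\sum_{\pi}q^{|\pi|},
\]
where the sum is over all order-reversing maps $\pi:P\to\{0,\ldots,m\}$. The poset is called \defn{Gaussian} if there are positive integers $h_1,\ldots,h_{|P|}$ such that
\[
F_m(q)=\prod_{i}\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all }m\geq 0.
\]
Denote by $[a]$ a chain with $a$ elements and by $J(Q)$ the lattice of order ideals of $Q$. The \defn{minuscule posets} are
\begin{equation}
\label{eq: list}
[a]\times[b],\quad J([2]\times[a]),\quad J^a([2]\times[2]),\quad J^2([2]\times[3]),\quad J^3([2]\times[3]).
\end{equation}
Proctor \cite{Proctor} proved by representation theory that they are Gaussian. The first family gives \eqref{eq: box}, and the second gives the Bender--Knuth formula for symmetric plane partitions.

The question whether there are other connected Gaussian posets goes back to Proctor and Stanley. It is recorded as an open problem in \cite[Exercise 3.172]{EC1}, together with some necessary conditions on the ranks. See \cite{Hopkins} for a survey of related product formulas. As far as we know, no classification was available even for lattices. Our main result gives one for all posets with a least element, and it allows for any cyclotomic product formula.

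\begin{thm}
\label{thm: main}
For a finite poset $P$ with a least element, the following are equivalent.
\begin{enumerate}
\item[(i)] For infinitely many $m$, all zeros of $F_m(q)$ are roots of unity.
\item[(ii)] $P$ is Gaussian.
\item[(iii)] $P$ is isomorphic to one of the posets in \eqref{eq: list}.
\end{enumerate}
\end{thm}

We do not prove that a connected Gaussian poset must have a least element. By Theorem~\ref{thm: main}, this is all that remains of the question of Proctor and Stanley. For higher dimensional partitions the hypothesis is automatic. Let $\lambda\subset\N^d$ be a Ferrers diagram, i.e., a finite non-empty order ideal, and let $H$ be a group of coordinate permutations preserving $\lambda$. An $H$-invariant $d$-dimensional partition with support in $\lambda$ is an order-reversing map on the poset of orbits $\lambda/H$, and we weight it by the sum of its values on the orbits.

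\begin{cor}
The generating function of these partitions with entries at most $m$ is a product of cyclotomic polynomials for infinitely many $m$ if and only if $\lambda/H$ occurs in \eqref{eq: list}.
\end{cor}

The proof uses no representation theory. In Section~\ref{sec: gaussian} we write $F_m$ as a polynomial in $q^m$. If $P$ is Gaussian, this polynomial vanishes at $m=-j$ to an order equal to the size of the $j$-th level of $P$. In Section~\ref{sec: expansion} we expand this condition in powers of $q$, in the manner of a cluster expansion in statistical mechanics. The first few coefficients only involve the levels close to $j$ and give local identities for the Hasse diagram. In Section~\ref{sec: planar} we use them to classify the Gaussian posets which look locally like a square grid, and in Section~\ref{sec: twist} we exclude all others.

\section{Gaussian posets}
\label{sec: gaussian}

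\subsection{The generating function}

For $x\in P$ let $\rho(x)$ be the largest size of a chain with maximum $x$. The $j$-th \defn{level} is $P_j=\rho^{-1}(j)$, and we set $n_j=|P_j|$. For a poset $Q$, let $f_Q$ be the generating function of order-reversing maps $Q\to\{0,1,\ldots\}$ and $\bar f_Q$ that of strictly order-preserving maps $Q\to\{1,2,\ldots\}$. Define
\[
G(t)=G_P(t)=\sum_{I\in J(P)}t^{|I|}\,\bar f_I(q)\,f_{P\setminus I}(q).
\]
Then
\begin{equation}
\label{eq: brion}
F_m(q)=G(-q^m).
\end{equation}
Indeed, $F_m$ enumerates the lattice points in the $m$-th dilate of the order polytope. By Brion's theorem \cite{Brion} it is the sum of the generating functions of the vertex cones. The vertex belonging to $I$ contributes $q^{m|I|}f_{I^*}(1/q)f_{P\setminus I}(q)$, where $I^*$ is the dual poset, and $f_{I^*}(1/q)=(-1)^{|I|}\bar f_I(q)$ by Stanley's reciprocity theorem \cite[Section 3.15]{EC1}.

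\begin{lem}\label{lem: cyclo}
If condition (i) of Theorem~\ref{thm: main} holds, then $P$ is Gaussian and
\begin{equation}
\label{eq: product}
G(t)=\prod_{x\in P}\frac{1+tq^{\rho(x)}}{1-q^{\rho(x)}}.
\end{equation}
\end{lem}
\begin{proof}
Multiplying $G(-u)$ by $\prod_{i\leq|P|}(1-q^i)^2$ gives a polynomial $A\in\mathbb{Z}[u,q]$. The Mahler measure of $A(q^m,q)$ is $1$ for infinitely many $m$, and it converges to that of $A$ \cite{Lawton}. An integer polynomial of Mahler measure $1$ is, up to a sign and a monomial, a product of cyclotomic polynomials evaluated at Laurent monomials \cite{Boyd}. Hence every zero of $G$ is a constant times a rational power of $q$.

The series $\bar f_I$ starts with $q^{\sum_{x\in I}\rho(x)}$. The part of $G(sq^{-j})$ of lowest order in $q$ is therefore a monomial times $(1+s)^{n_j}$. So $-q^{-j}$ is a zero of $G$ of multiplicity $n_j$, and the constant in \eqref{eq: product} is fixed by $G(-1)=F_0=1$.
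\end{proof}

\subsection{The sizes of the levels}

From now on $P$ is Gaussian, has a least element and is not a chain. The gradedness and the symmetry in the next lemma are known \cite[Exercise 3.172]{EC1}.

\begin{lem}
\label{lem: ranks}
All maximal chains of $P$ have the same number $h-1$ of elements, and the sequence $n_1,\ldots,n_{h-1}$ is symmetric and unimodal. The dual $P^*$ is again Gaussian and has a least element.
\end{lem}
\begin{proof}
Since $F_m$ is palindromic of degree $m|P|$, the dual has the same polynomials $F_m$. The extreme coefficients of \eqref{eq: product} now give $\bar f_P=q^{\sum\rho(x)}f_{P^*}$. Hence subtracting $\rho$ from any strictly order-preserving map leaves an order-preserving map. Applying this to a linear extension in which a given covering pair is consecutive, we see that $\rho$ increases by $1$ along covers. The same holds in $P^*$. As $P$ has a least element, it is graded, and comparing \eqref{eq: product} for $P$ and $P^*$ gives $n_j=n_{h-j}$.

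Let $h/2<N<h$ and $h-N\leq i\leq N$, and choose $m\equiv-i \pmod N$. The $N$-th cyclotomic polynomial occurs in $F_m$ with multiplicity $n_i-n_N$. Thus $n_i\geq n_N=n_{h-N}$.
\end{proof}

Let $c$ be maximal with $n_1=\cdots=n_c=1$. The ideals of $P$ are counted by
\begin{equation}
\label{eq: ideals}
F_1(q)=\prod_{k\geq1}(1-q^k)^{n_{k-1}-n_k}.
\end{equation}

\section{The expansion around a level}
\label{sec: expansion}

\subsection{The first order}

Consider the alphabet $0<1<2<\cdots<\bar2<\bar1<\bar0$. As $P$ is graded, $G(t)$ is the total weight of all order-reversing maps from $P$ to this alphabet, where the letter $k$ at $x$ has weight $q^k$ and the letter $\bar k$ has weight $tq^{\rho(x)+k}$.

Fix a level $j$ and set
\[
t=sq^{-j},\qquad \eta=1+s,\qquad \theta=s/\eta.
\]
We divide the weights at each $x$ below level $j$ by $sq^{\rho(x)-j}$. At distance $i\geq 1$ above level $j$, the letters $k$ and $\bar k$ then have weights $q^k$ and $sq^{i+k}$. At distance $i$ below they have weights $q^{i+k}/s$ and $q^k$.

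We call the elements of $P_j$ \defn{vertices}. Let $\E$ be the formal expectation under which the vertices independently receive $k$ with weight $(1-q)q^k/\eta$ and $\bar k$ with weight $(1-q)sq^k/\eta$. Given these letters, let $U$ and $V$ be the total weights of the extensions to the higher and to the lower levels. Then \eqref{eq: product} becomes
\begin{equation}
\label{eq: R}
\E[UV]=\frac{(1-q)^{n_j}}{\prod_x(1-q^{\rho(x)})}\prod_{i\geq1}(1+sq^i)^{n_{j+i}}(1+q^i/s)^{n_{j-i}}.
\end{equation}
Passing to $P^*$ exchanges $k$ with $\bar k$, $s$ with $1/s$ and $\theta$ with $1-\theta$.

\begin{lem}
\label{lem: two}
Every element of $P$ has at most two upper and at most two lower covers. Exactly $n_j-1$ elements of $P_{j+1}$ have two lower covers, and exactly $n_j-1$ elements of $P_{j-1}$ have two upper covers.
\end{lem}
\begin{proof}
Write $d(z)$ and $u(y)$ for the numbers of lower and upper covers. The coefficient of $q$ in \eqref{eq: R} gives
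\[
\sum_{z\in P_{j+1}}\eta\,\theta^{d(z)}+\sum_{y\in P_{j-1}}\frac{\eta}{s}(1-\theta)^{u(y)}=n_1-n_j+sn_{j+1}+n_{j-1}/s.
\]
This is equivalent to
\[
\sum_{z\in P_{j+1}}\sum_{i=1}^{d(z)-1}\theta^i+\sum_{y\in P_{j-1}}\sum_{i=1}^{u(y)-1}(1-\theta)^i=n_j-n_1.
\]
If some $d(z)$ or $u(y)$ were at least $3$, the left side would be strictly convex on $(0,1)$. Setting $\theta=1$ and $\theta=0$ gives the remaining claims.
\end{proof}

We call $z\in P_{j+1}$ an \defn{upper edge} $ab$ if it covers two vertices $a,b$, and an \defn{upper pendant} at $a$ if it covers only $a$. \defn{Lower} edges and pendants are defined dually. The upper and the lower edges form multigraphs $\Gamma_j^+$ and $\Gamma_j^-$ on $P_j$. By Lemma~\ref{lem: two}, each is the disjoint union of one path and some cycles. The endpoints of the path are the two \defn{ends} of the graph, and they coincide if the path is a single vertex. An end of $\Gamma_j^+$ has at most one upper pendant, or at most two if the ends coincide, and the other vertices have none. The number of upper pendants is $n_{j+1}-n_j+1$.

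Level $j$ is \defn{twisted} if $\Gamma_j^+\neq\Gamma_j^-$ as multigraphs. We pair off as many parallel upper and lower edges as possible and call such a pair a \defn{common edge}. The remaining upper edges are \defn{new} and the remaining lower edges are \defn{lost}. For a pair $e$ of vertices, let $\mu(e)$ be its multiplicity in $\Gamma_j^+$ minus that in $\Gamma_j^-$. Thus $\sum_e\mu(e)=0$.

We also need names for the elements $w\in P_{j+2}$.
\begin{itemize}
\item If $w$ covers only $z$, and $z$ is an upper edge, we call $z$ an \defn{upper corner}. It is counted once for each such $w$. We denote by $\ell^+(z)\leq2$ the number of elements which cover only $w$.
\item If $w$ has two lower covers, we call it an \defn{upper link}. Its \defn{span} is the set of vertices below it. A link is \defn{wide} if its span has four elements. A link whose span has three elements is \defn{tight} if it covers two edges, and \defn{loose} if it covers an edge and a pendant.
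\end{itemize}
Lower corners $y$, the numbers $\ell^-(y)$ and lower links are defined dually. We write $\alpha$ and $\beta$ for the numbers of upper and lower corners of level $j$.

\subsection{Poles}

We expand the coefficients of all power series in $q$ at $\theta=\infty$, that is, at $s=-1$. Note that $\eta=1/(1-\theta)$ and $\eta/s=1/\theta$. By \eqref{eq: R}, no positive power of $\theta$ occurs in $\E[UV]$.

For a vertex $x$, let $T_x$, $B_x$ and $O_x$ be the indicators that its letter is $\bar0$, is $0$, or is neither. Their expectations are $(1-q)\theta$, $(1-q)(1-\theta)$ and $q$. For a set $S$ of vertices write $T_S=\prod_{x\in S}T_x$. Put $Y_x=q^k$ if the letter of $x$ is $k$, and $Y_x=-sq^k$ if it is $\bar k$.

Let $\chi_z$ be the total weight of the letters other than $0$ which are allowed at $z\in P_{j+1}$, and define $\chi_y$ dually for $y\in P_{j-1}$. Then
\[
\chi_z=\frac{q(1-Y_{\min})}{1-q},\qquad\chi_y=\frac{q(1+Y_{\max}/s)}{1-q},
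\]
where $Y_{\min}$ and $Y_{\max}$ belong to the adjacent vertex with the smallest and the largest letter. Let $W$ be the product of $1+\chi$ over all pendants and over both members of all common edges, and set $\langle X\rangle=\E[XW]/\E[W]$.

\begin{lem}
\label{lem: degree}
Let $X$ be a power series in $q$ whose coefficients are polynomials in $s^{\pm1}$, in the $Y_x$, and in $Y_{\min},Y_{\max}$ for $k$ given pairs of vertices, multiplied by $l$ indicators $T_x$ or $B_x$. Then $\E[XW]$ and $\langle X\rangle$ have degree at most $k+l$ in $\theta$.
\end{lem}
\begin{proof}
Let $C$ be a non-empty set of vertices, and take a monomial in the $Y_x$ and in $Y_{\max}$ for pairs in $C$. Let $\Sigma$ be its sum over all letters on $C$, with the unnormalised weights $q^i$ and $sq^i$. We claim that $\Sigma=0$ at $s=-1$. The terms without the letters $0,\bar0$ add up to $q^N\Sigma$ for some $N>0$. The terms in which these letters occupy a given non-empty proper subset add up to zero by induction on $|C|$. The remaining terms add up to $(1-1)^{|C|}$. This proves the claim.

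We have $Y_{\min}=Y_a+Y_b-Y_{\max}$ for a pair $ab$, and a common edge $ab$ contributes to $W$ the factor
\[
\frac{(1-qY_a)(1-qY_b)+\eta\,qs^{-1}(Y_{\max}-qY_aY_b)}{(1-q)^2}.
\]
Expand $W$ and take a term in which $i$ common edges carry the factor $\eta$. Together with the $k$ given pairs they form a graph with at least $n_j-i-k$ components. By the claim, each component without an indicator gives another factor $\eta$. Since $\E$ contributes $\eta^{-n_j}$, the degree is at most $k+l$. In particular $\E[W]=1+O(q)$ has degree $0$.
\end{proof}

Let $\delta(x)$ be the number of pendants at $x$ plus twice the number of common edges at $x$. Let $\gamma(S,S')$ be the number of common edges between $S$ and $S'$. For any edge $ab$ put
\[
\nu(ab)=\delta(a)+\delta(b)-3-\gamma(a,b).
\]

\begin{lem}
\label{lem: moments}
Let $v,a,b$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $e_1,\ldots,e_k$ are disjoint edges, $u$ of which are upper, then the coefficient of $\theta^k$ in $\langle\chi_{e_1}\cdots\chi_{e_k}\rangle$ is
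\[
(-1)^uq^k\Big(1+q\sum_i\nu(e_i)-q\sum_{i<i'}\gamma(e_i,e_{i'})+O(q^2)\Big).
\]
\item[(b)] If $va$ is an upper and $vb$ a lower edge, then the coefficient of $\theta^2$ in $\langle\chi_{va}\chi_{vb}\rangle$ is
\[
-q^3\Big(1+q\big(\nu(va)+\nu(vb)+2-\gamma(v,a)-\gamma(v,b)-\gamma(a,b)\big)+O(q^2)\Big),
\]
and $\langle\chi_{va}\chi_{vb}\rangle=O(q^3)$.
\item[(c)] If $va$ and $vb$ are both upper (sign $+$) or both lower (sign $-$), then
\[
\langle\chi_{va}\chi_{vb}\rangle=q^2(\pm\theta+O(1))+q^3(\theta^2+O(\theta))+O(q^4).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $q$ in $W$ is a sum over common edges and pendants. We take the expectation of each summand at $q=0$ and let $\theta\to\infty$. For a common edge $xx'$ the summand is $\eta T_xT_{x'}+(\eta/s)B_xB_{x'}$ if $O_x=O_{x'}=0$, so the limit is $-3$. It becomes $-1$ if one endpoint is prescribed to be $0$ or $\bar0$, it becomes $0$ if both are, and it becomes $1$ if we prescribe $O_x=1$. For a pendant the limit is $-1$ in the unconstrained case, $0$ if its vertex is prescribed to be $0$ or $\bar0$, and $1$ if $O_x=1$.

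Let $X$ be a product of indicators $T_x$ or $B_x$ over $x\in A$, of which $l$ are of type $B$, and let $\gamma(A)$ count the common edges inside $A$. By the above, the coefficient of $\theta^{|A|}$ in $\langle X\rangle$ is
\[
(-1)^l\Big(1+q\sum_{x\in A}(\delta(x)-1)-q\gamma(A)+O(q^2)\Big).
\]
A further factor $O_v$ multiplies it by $q\big(1+2q\delta(v)-2q\gamma(v,A)+O(q^2)\big)$ and, to this order, does not raise the degree.

For an upper edge, $\chi$ is $q\eta/(1-q)$ if both letters are $\bar0$, it is zero if one of them is $0$, and it is $q+O(q^2)$ otherwise. Lower edges are dual. This gives (a) and (c).

In (b) the product vanishes unless $O_v=1$, and up to order $q^4$ only $O_vT_aB_b=1$ contributes to $\theta^2$. The product is then $q^2(1+q\eta/s)+O(q^4)$ if $v$ has the letter $1$, and $q^2(1+q\eta)+O(q^4)$ if $v$ has the letter $\bar1$. These two corrections average to $q(s+1/s)$, which tends to $-2q$. Combining this with the formula for $\langle O_vT_aB_b\rangle$ gives (b).
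\end{proof}

We call a level \defn{simply twisted} if it has exactly one new edge $xp$ and exactly one lost edge $xr$, and they share the vertex $x$. We will use the coefficients of the following monomials:
\begin{equation}
\label{eq: used}
q^2\theta^2,\ q^3\theta^3;\qquad q^2\theta,\ q^3\theta^2,\ q^4\theta^3,\ q^5\theta^4;\qquad q^3\theta,\ q^4\theta^2.
\end{equation}
The last two are used only if $\alpha,\beta\leq1$ and there are no wide links. Moreover $q^3\theta$ is used only at untwisted levels, and $q^4\theta^2$ only at untwisted or simply twisted levels.

\begin{lem}
\label{lem: pieces}
With these restrictions, the coefficients of the monomials \eqref{eq: used} vanish in
\[
\Big\langle\prod_{e\text{ new or lost}}(1+\chi_e)\cdot\Big(1+\sum\kappa^+\Big)\Big(1+\sum\kappa^-\Big)\Big\rangle.
\]
The first sum has a term $\kappa^+=q\big(1+(\ell^+(z)-1)q\big)\chi_z$ for each upper corner $z$, and a term $\kappa^+=q\chi_z\chi_{z'}+q^4\eta T_S$ for each upper link with lower covers $z,z'$ and span $S$. The second sum is dual.
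\end{lem}
\begin{proof}
The series $\E[UV]/\E[W]$ contains no positive power of $\theta$. We have to expand $U/\prod_{z\in P_{j+1}}(1+\chi_z)$. Sort the extensions by the set $D$ of elements above level $j+1$ with a non-zero letter, and let $Z$ be the set of elements of $P_{j+1}$ below $D$. The contribution of $D$ is $\prod_{z\in Z}(1+\chi_z)^{-1}$ times
\[
q^{|D|}\prod_{z\in Z}\chi_z+\sum_{w\in D\cap P_{j+2}}q^{|D|+1}\eta\prod_{z<w}(sqT_z)\prod_{z\not<w}\chi_z+O(q^{|D|+|Z|+2}),
\]
where $z$ runs through $Z$ and $T_z$ is the product of $T_x$ over the vertices below $z$. In the first term all letters on $D$ are $1$. In the second, $w$ has the letter $2$ or $\bar0$.

For a monomial $q^a\theta^b$ consider the difference $a-b$. By Lemma~\ref{lem: degree} both displayed terms have $a-b\geq|D|$, also after multiplication by further factors $\chi$. In \eqref{eq: used} we have $a-b\leq2$ and $a\leq 5$. A set with $|D|\geq2$ can therefore affect only the last two monomials, and only if $|D|=2$ and $Z$ consists of disjoint edges. Under our restrictions $Z$ is then a single corner and $D$ is a chain. This gives the term $q^2\ell^+(z)\chi_z$.

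If $D=\{w\}$ and $Z=\{z\}$, the contribution is exactly $q\chi_z/(1+q)$. If $z$ is a pendant, this has order $q^2$ and does not raise the degree, so it may be dropped under our restrictions. If $w$ is a link, the denominator and the factor $s^2$ do not affect the coefficients in question. Neither does the error term: it has order $q^5$, involves at most four vertices, and is divisible by $\eta$ when all their letters are $\bar0$. Indeed, the total weight is then $q^3G_Q(s/q)$ for the poset $Q=\{z,z',w\}$, and $G_Q(-1/q)=0$.
\end{proof}

We put $\varphi(z)=\nu(z)+\ell^+(z)-1$ for an upper corner and $\varphi(y)=\nu(y)+\ell^-(y)-1$ for a lower corner. By Lemma~\ref{lem: moments}, the relevant terms of $\langle\kappa^\pm\rangle$ are
\begin{equation}
\label{eq: table}
\begin{array}{ll@{\qquad}ll}
\text{corner:}&\mp q^2\theta(1+\varphi q), & \text{tight link:}&\pm q^3\theta,\\[2pt]
\text{wide link:}&q^3\theta^2\mp q^4\theta^3, & \text{loose link:}&\pm q^3\theta-q^4\theta^2.
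\end{array}
\end{equation}
For a tight link, the term $q^4\theta^2$ coming from Lemma~\ref{lem: moments}(c) cancels against $q^4\eta T_S$. Links with a smaller span do not contribute.

\subsection{The local identities}

\begin{prop}
\label{prop: general}
\begin{enumerate}
\item[(a)] Let $\Delta(x)=\sum_{e\ni x}\mu(e)$. Then $\sum_e\mu(e)^2=\sum_x\Delta(x)^2$. In particular, if $\Gamma_j^+$ and $\Gamma_j^-$ share an end, then level $j$ is untwisted or simply twisted.
\item[(b)] The number of triples of pairwise disjoint new or lost edges is not $1$.
\item[(c)] A level with at most three elements is untwisted.
\end{enumerate}
\end{prop}
\begin{proof}
For $k=2,3$, the coefficient of $q^k\theta^k$ is, up to sign, the sum of $\mu(e_1)\cdots\mu(e_k)$ over all sets of $k$ disjoint pairs. For $k=3$ this gives (b). For $k=2$ it gives the identity in (a), because $\sum\mu(e)=0$. If an end is shared, then $\Delta$ is zero or has one entry $1$ and one entry $-1$, and the rest of (a) follows.

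For $n_j\leq2$, (c) is clear. For $n_j=3$ any two edges meet, so the coefficient of $q^3\theta^2$ is $\sum_{\{e,e'\}}\mu(e)\mu(e')=-\frac12\sum_e\mu(e)^2$.
\end{proof}

\begin{prop}
\label{prop: untwisted}
An untwisted level has no wide links and satisfies $\alpha=\beta$. If $\alpha\leq1$, then it has no loose links, the two corners $y,z$ (if present) share a vertex, and the numbers $\tau^\pm$ of upper and lower tight links satisfy
\begin{equation}
\label{eq: tight}
\tau^+-\tau^-=\varphi(z)-\varphi(y).
\end{equation}
If there are no corners, the right side is read as $0$.
\end{prop}
\begin{proof}
By \eqref{eq: table}, the coefficient of $q^3\theta^2$ is the number of wide links, and that of $q^2\theta$ is $\beta-\alpha$. The coefficient of $q^4\theta^2$ receives $-1$ from each loose link and $-1$ if $y$ and $z$ are disjoint. Finally, the coefficient of $q^3\theta$ gives \eqref{eq: tight}.
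\end{proof}

Now let level $j$ be simply twisted, with new edge $xp$ and lost edge $xr$. We write $\mathbf1(\cdot)$ for the truth value of a statement. For a set $S$ of vertices put $\sg(S)=\mathbf1(r\in S)-\mathbf1(p\in S)$ if $x\notin S$, and $\sg(S)=0$ otherwise. For a corner $z$ and an edge $e$ put
\[
\psi(z,e)=\begin{cases}\varphi(z)+\nu(e)-\gamma(z,e)\quad&|z\cap e|=0,\\1&|z\cap e|=1,\\0&|z\cap e|=2.\end{cases}
\]
Summing over the links whose span $S$ has three elements, let
\[
\Lambda=\sum_{\text{lower}}\sg(S)-\sum_{\text{upper}}\sg(S)-\#\{\text{loose links}\}.
\]

\begin{prop}
\label{prop: simple}
Let level $j$ be simply twisted, with $\omega^+$ upper and $\omega^-$ lower wide links.
\begin{enumerate}
\item[(a)] The numbers $\omega^\pm$ are both zero or both positive, and
\[
\omega^++\omega^-+\sum_z\sg(z)-\sum_y\sg(y)=1,
\]
where the sums run over the upper and the lower corners. In particular $\alpha+\beta>0$.
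\item[(b)] $\alpha-\beta=\nu(xr)-\nu(xp)$.
\item[(c)] If $\omega^\pm=0$, $\alpha,\beta\leq1$ and $\gamma(x,r)=\gamma(p,r)=0$, then
\begin{multline*}
\nu(xp)+\nu(xr)+2-\gamma(x,p)\\=\psi(z,xp)-\psi(z,xr)+\psi(y,xr)-\psi(y,xp)-\mathbf1(y\cap z=\emptyset)+\Lambda,
\end{multline*}
where terms involving an absent corner are omitted.
\end{enumerate}
\end{prop}
\begin{proof}
Multiplying a term supported on $S$ by $\chi_{xp}+\chi_{xr}$ multiplies its leading part by $-\sg(S)q\theta$. Only wide links contribute to $q^4\theta^3$ and $q^5\theta^4$, and each of them contributes $q^3\theta^2(1\mp q\theta)(1-\sg(S)q\theta)$. If wide links occur on one side only, the sum of the last two brackets' products is a polynomial in $q\theta$ which vanishes at $\pm1$ but not at $0$. It is then not constant, a contradiction.

The three identities are the coefficients of $q^3\theta^2$, $q^2\theta$ and $q^4\theta^2$, read off from Lemma~\ref{lem: moments} and \eqref{eq: table}. The constant $1$ in (a) and the left side of (c) come from $\langle\chi_{xp}\chi_{xr}\rangle$. The terms $\psi$ come from a corner multiplied by one of the two edges.
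\end{proof}

\section{Below the first twisted level}
\label{sec: planar}

Let $j$ now be the lowest twisted level, with $j=h$ if there is none. If $\Gamma_i^+$ is a path through all of $P_i$, then $\Gamma_{i+1}^-$ is a path through all of $P_{i+1}$. So $\Gamma_i^-$ is a path for all levels $i\leq j$, and we draw these paths from left to right.

For $c+k<j$ and $n_{c+k}\geq2$, we record the passage from level $c+k$ to the next level as \defn{step} $k$. This is a pair of signs, one for each side, with $+$ if that end has an upper pendant and $-$ otherwise. Step $0$ is $(+,+)$. The number $c$ and the steps determine this part of $P$.

By a corner \defn{in} level $i$ we mean an upper corner of level $i-1$; it is an element of $P_i$. If $i<j$ and $n_i\geq2$, it is an end at which the sign changes from $-$ to $+$, and these are also exactly the lower corners of level $i+1$. Such a corner has $\ell^-=1$ if the $-$ is preceded by another $-$, and $\ell^-=0$ otherwise. Similarly, if $i+1<j$, then $\ell^+$ records whether the $+$ is followed by another $+$.

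\begin{lem}
\label{lem: rules}
\begin{enumerate}
\item[(a)] Let $i\leq j$ and $n_{i-1}\geq2$. There is exactly one corner in level $i$ if $c\geq2$ and $i\equiv c\pmod 2$, and there is none otherwise.
\item[(b)] A corner in a level $i<j$ with $n_i\geq2$ satisfies $\ell^-+\ell^+=\mathbf1(c\geq3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Level $c+1$ contains no corner, and it has one lower corner if $c\geq2$ and none if $c=1$. So (a) follows from $\alpha=\beta$ in Proposition~\ref{prop: untwisted}.

For (b) we apply \eqref{eq: tight} at level $i-1$, where $\tau^+=\tau^-=n_{i-1}-2$. The corner in level $c+2$ has $\ell^-=0$, and \eqref{eq: tight} gives $\ell^+=\mathbf1(c\geq3)$.

Let $y,z$ be consecutive corners. As an edge of level $i-1$, each of them joins the end on its own side to a neighbour $b$, and $\varphi=\ell^-+\ell^++\delta(b)-3$. If $n_{i-1}\geq3$, then $\delta(b)=4$ for both. If $n_{i-1}=2$ and they lie on the same side, they have the same $b$. If they lie on opposite sides, then $\ell^+(y)=\ell^-(z)=1$ because $n_{i-2},n_i\geq2$, and so $\delta(b)=3$ for both. In each case $\ell^-+\ell^+$ is preserved.
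\end{proof}

\begin{prop}
\label{prop: planar}
If no level is twisted, then $P$ is minuscule. If some level is twisted and $c\geq3$, then one of the following holds.
\begin{enumerate}
\item[(A)] $n_j=4$, both ends of $\Gamma_j^-$ have only one lower cover, and level $j-1$ contains a corner with $\ell^+=1$.
\item[(B)] $n_j\in\{4,5\}$, and level $j$ contains a corner which is not an end of $\Gamma_j^-$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with an observation on gluing. Suppose that the middle level has three elements, its neighbouring levels have two, and the upper half is dual to the lower half. The halves can be glued in two ways without a twist. We compare the resulting values of $F_2(1)$.

If the three middle entries are not distinct, then the number of fillings of one of the halves is invariant under permuting them. Such entries therefore contribute equally to both gluings. If the entries are $0,1,2$, let $L_i$ be the number of fillings of the lower half when the $i$-th element has the entry $2$. Their contributions to the two gluings differ by $(L_1-L_3)^2$. Since the level sizes agree, at most one gluing is Gaussian if $L_1\neq L_3$.
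\medskip

Let $c=1$ and let no level be twisted. Then there are no corners, so on each side all signs $+$ precede all signs $-$. Thus $P$ is a product of two chains.

Let $c\geq2$. Level $c+2$ is untwisted by Proposition~\ref{prop: general}(c) and contains a corner, so step $1$ is not $(+,+)$. If it is $(-,-)$, then $P=J^{c-1}([2]\times[2])$ by Lemma~\ref{lem: ranks}. Otherwise we may assume that it is $(-,+)$.

Let $c=2$ and let no level be twisted. All corners in levels of size at least $2$ have $\ell^\pm=0$. If they all lie on the left, then the left signs alternate, the right signs change only once, and $P=J([2]\times[a])$. Otherwise consider the first two consecutive corners on different sides. The steps between them are $(+,+)$ and $(-,-)$. As the corners share a vertex, the level between them has three elements. It is the middle level, and the level sizes are $1,1,2,2,3,2,2,1,1$. Here $(L_1,L_2,L_3)=(2,1,3)$ and the other gluing is $J([2]\times[4])$. So this case does not occur.
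\medskip

Let $c\geq3$. We use Lemma~\ref{lem: rules} and the fact that levels of size at most $3$ are untwisted. The left signs of steps $2$ and $3$ are $+$. If step $2$ is $(+,-)$, then so is step $3$. The next corner is then on the right and has $\ell^-=1$, so the right signs of steps $4$ and $5$ are $+$ and $-$. This leaves the following possibilities for the steps $2,3,\ldots$:
\[
\begin{array}{ll@{\qquad}ll}
1.&(+,-)(+,-)(-,+)(-,-),&4.&(+,+)(+,-),\\
2.&(+,-)(+,-)(+,+)(-,-),&5.&(+,+)(+,+).\\
3.&(+,-)(+,-)(+,+)(+,-),
\end{array}
\]
In case 5 we have (B) with $j=c+4$. For the other cases, let $N_k$ be the number of ideals of size $c+k$. By \eqref{eq: ideals}, the least $k\geq1$ with $N_k\neq n_{c+k}$ is $k=c+2$.

In case 1 the levels above $c$ have sizes $2,2,2,2,2,1$, while $N_1,\ldots,N_5=2,2,2,2,3$. So $c=3$, and $P=J^2([2]\times[3])$ by Lemma~\ref{lem: ranks}.

In case 2 the sizes are $2,2,2,2,3,2$, while $N_1,\ldots,N_6=2,2,2,2,3,3$. So $c=4$. By Lemma~\ref{lem: ranks} the level of size $3$ is the middle level and no level is twisted. The dual poset is in the same case, and $(L_1,L_2,L_3)=(4,1,2)$. Hence $P=J^3([2]\times[3])$.

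In cases 3 and 4 put $k=6$ and $k=4$ respectively. Level $c+k$ has three elements and a corner $y$ on the right with $\ell^-=0$, hence with $\ell^+=1$. Suppose that step $k$ is $(+,+)$. The next level has four elements. If it is twisted, we have (A). If not, the corner in level $c+k+2$ shares a vertex with $y$. It is therefore not an end of $\Gamma^-_{c+k+2}$, and we have (B).

Suppose finally that step $k$ is $(-,+)$. Then so is step $k+1$, and the left signs of steps $k+2$ and $k+3$ are $+$ and $-$. Counting ideals gives
\[
N_1,\ldots,N_{k+4}=\begin{cases}2,2,2,2,3,3,4,4,4,4\quad&\text{in case 3},\\2,2,3,3,4,4,5,5&\text{in case 4}.\end{cases}
\]
So $c=5$ or $c=3$ respectively. These numbers agree with the coefficients of
\[
\frac1{(1-q)(1-q^6)(1-q^{10})}\qquad\text{and}\qquad\frac1{(1-q)(1-q^4)(1-q^6)}.
\]
By \eqref{eq: ideals}, the levels $c+k+3$ and $c+k+4$ have three elements. The right signs of steps $k+2$ and $k+3$ are therefore $-$ and $+$. This is a corner in level $c+k+3$, contrary to Lemma~\ref{lem: rules}(a).
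\end{proof}

\section{The first twisted level}
\label{sec: twist}

Assume that some level is twisted. Replacing $P$ by $P^*$ if necessary, we may assume that all twisted levels lie between $j$ and $h-j$. Write $\Gamma_j^-$ as the path $v_1,\ldots,v_n$, where $n=n_j\geq4$. We call an end of this path \defn{thin} if it has only one lower cover. Since $n_j\geq n_{j-1}$, at least one end is thin. Lemma~\ref{lem: ranks} also gives the following.
\begin{enumerate}
\item[$(*)$] If level $j$ has no upper pendant, then $j=h/2$, both ends are thin, and no other level is twisted.
\end{enumerate}

\subsection{Two kinds of twist}

\begin{lem}
\label{lem: kinds}
Level $j$ is simply twisted. Up to reversing the path, $p=v_1$ and the twist is
\begin{itemize}
\item a \defn{doubling}: $x=v_2$, $r=v_3$, and $v_1$ is not thin; or
\item a \defn{rotation}: $x=v_n$, $r=v_{n-1}$, and both ends are thin.
\end{itemize}
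If $r$ has an upper pendant, then $c\geq3$ and $r$ is adjacent to a thin end in $\Gamma_j^-$.
\end{lem}
\begin{proof}
We apply Proposition~\ref{prop: untwisted} to level $j-1$, whose upper links are the edges of $\Gamma_j^+$. None of them is wide or loose. So a new edge either doubles an edge of the path or joins two thin ends. Let $M$ be the sum of $\mu(e)$ over all pairs $e$ containing a thin end. Since $\sum\mu(e)=0$, equation \eqref{eq: tight} reads $M=\varphi(y)-\varphi(z)$, or $M=0$ if there are no corners.

As $n_{j-1}\geq3$, Lemma~\ref{lem: rules}(b) gives $\varphi(y)=1+\mathbf1(c\geq3)$. On the other hand $\varphi(z)\geq1$. If $z$ is not an end of $\Gamma_j^-$, then $\varphi(z)\geq2$, with equality only if $z$ is adjacent to a thin end. For $c\geq3$, the corner $z$ is not an end by Proposition~\ref{prop: planar}. Hence $M\leq0$ in all cases.

If $\mu(v_1v_n)=2$, then both end edges are lost and $\sum\mu(e)^2\geq6$. By Proposition~\ref{prop: general}(a), nothing else changes and the path in $\Gamma_j^+$ is a single vertex. This forces $n=3$, which is excluded.

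If $\mu(v_1v_n)=1$, then $M\leq0$ shows that an end edge, say $v_{n-1}v_n$, is lost. Then $v_n$ is an end of both graphs, and Proposition~\ref{prop: general}(a) gives a rotation.

If $\mu(v_1v_n)=0$, then $\Gamma_j^+$ consists of a segment of the path and of doubled edges. As $M\leq0$, the two end edges are not both doubled. So the graphs share an end, and we obtain a doubling, in which $v_1$ is not thin because $M\leq0$.

In both cases $M=0$. If $r$ has an upper pendant, then $r=z$ and $\varphi(z)=\varphi(y)\leq 2$, which gives the last claim.
\end{proof}

From now on $\alpha,\beta,y,z$ refer to level $j$. Let $e_x$ and $e_r$ be the numbers of upper pendants at $x$ and $r$. Since level $j-1$ is untwisted, no lower link is wide or loose, and the spans of the lower tight links are the consecutive triples of the path. By Proposition~\ref{prop: simple}(a) no upper link is wide either.

We have $\delta(r)=2+e_r$ and $\delta(p)=2+\gamma(x,p)$. So Proposition~\ref{prop: simple}(a),(b) and Lemma~\ref{lem: rules}(a) give
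\begin{equation}
\label{eq: one corner}
\alpha=\beta+e_r=1,\qquad \sg(z)-\sg(y)=1.
\end{equation}
If $y$ is present, it is the edge of $\Gamma_j^-$ at a thin end, and this end has $\ell^+(y)$ upper pendants.

\begin{lem}
\label{lem: doubling}
The twist is not a doubling.
\end{lem}
\begin{proof}
Suppose it is. If $\beta=1$, then $c=2$, since (A) requires two thin ends. Then $\ell^+(y)=0$ and $e_r=0$, so level $j$ has no upper pendant. This contradicts $(*)$, as $v_1$ is not thin.

Thus $\beta=0$ and $e_r=1$. By Lemma~\ref{lem: kinds} we have $n=4$ and $v_4$ is thin, so $\delta(v_4)\leq3$. By \eqref{eq: one corner} the corner is $z=v_3v_4$. As $\delta(x)=2$, Proposition~\ref{prop: simple}(c) becomes $\ell^+(z)+\delta(v_4)+\Lambda=6$. This is impossible, since $\ell^+(z)\leq2$ and $\Lambda\leq0$.
\end{proof}

\subsection{Rotations}

Suppose that the twist is a rotation. The upper edges are $z_0=xp$ and $z_k=v_kv_{k+1}$ for $1\leq k\leq n-2$. Let $f$ and $g$ be the upper pendants at $x$ and $r$, if they exist. Then $\Gamma_{j+1}^-$ is the path
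\[
f,\ z_0,\ z_1,\ \ldots,\ z_{n-2},\ g,
\]
with absent pendants omitted. The edges of $\Gamma_{j+1}^+$ are the upper links of level $j$. As none is wide, $z_k$ and $z_l$ can be joined only if $|k-l|=1$. For the rest of this subsection $\mu$ refers to level $j+1$. The lower links cancel in $\Lambda$, and
\begin{equation}
\label{eq: Lambda}
\Lambda=\mu(z_1z_2)-\mu(z_{n-3}z_{n-2})-L.
\end{equation}
Here $L$ counts the loose links, which are the edges $fz_k$ with $k\neq0$ and $gz_k$ with $k\neq n-2$, and those $gz_k$ with $k\geq2$ are counted twice. At level $j$ we have $\nu(xp)=e_x-1$ and $\nu(xr)=e_x+e_r-1$.

\begin{lem}
\label{lem: rot1}
We have $\beta=0$, $e_r=1$, $z=z_{n-2}$, $n\in\{4,5\}$ and
\begin{equation}
\label{eq: last}
\ell^+(z)+\Lambda=1+e_x+\mathbf1(n=4).
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $y=v_1v_2$, so that $e_r=0$ and $\sg(z)=0$. The vertex $v_1$ has no upper pendant, so $\ell^+(y)=0$. Hence $c=2$ by Proposition~\ref{prop: planar}, and $\varphi(y)=1$.

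Consider the terms involving $z$ in Proposition~\ref{prop: simple}(c). They add up to $-1$ if $z=z_0$, and to $\mathbf1(k=n-3)-1$ if $z=z_k$ with $2\leq k\leq n-3$. The identity therefore gives $\Lambda\geq1+e_x$. If $e_x=0$, then $\Lambda=0$ by $(*)$. If $e_x=1$, then \eqref{eq: Lambda} forces $L=0$ and the loss of $z_{n-3}z_{n-2}$. So $z_{n-2}$ is isolated in $\Gamma_{j+1}^+$ and is its only end. But $z\neq z_{n-2}$ has an upper pendant. Both cases are impossible.

By \eqref{eq: one corner} we now have $z=z_{n-2}$, and $y$ is absent or equal to $xr$. Since $\varphi(z)=1+e_r+\ell^+(z)$ and $\gamma(z,xp)=\mathbf1(n=4)$, Proposition~\ref{prop: simple}(c) becomes
\[
\ell^+(z)+\Lambda=1+e_x+\beta+\mathbf1(n=4).
\]
Suppose that $\beta=1$, so that $e_x=\ell^+(y)$. If $c\geq3$, then (A) gives $n=4$ and $e_x=1$. The right side is $4$ and the left side is at most $2$. If $c=2$, then $e_x=e_r=0$. By $(*)$ all higher levels are untwisted, so $\Lambda=0$ and $\ell^+(z)\leq1$, which is again impossible. Thus $\beta=0$ and $e_r=1$. Then $c\geq3$ by Lemma~\ref{lem: kinds}, and (B) gives $n\in\{4,5\}$.
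\end{proof}

\begin{lem}
\label{lem: rot2}
The twist is not a rotation.
\end{lem}
\begin{proof}
We look at level $j+1$ and call the ends of $\Gamma_{j+1}^-$ the \defn{old ends}. They are $g$ and either $f$ or $z_0$. The element $z$ is an end of $\Gamma_{j+1}^+$ but not an old end, so this level is twisted. It has no lower corner, because both ends of level $j$ are thin.

If $\ell^+(z)=2$, then the pendant at $z$ is the only end of $\Gamma_{j+2}^+$. Together with Proposition~\ref{prop: simple}(a) this shows:
\begin{enumerate}
\item[$(**)$] If $\ell^+(z)=2$, then level $j+1$ has no upper or lower corner and is not simply twisted.
\end{enumerate}

Let $n=4$. Then \eqref{eq: Lambda} and \eqref{eq: last} give $\ell^+(z)=2$ and $e_x=L=0$. So $g$ has no new edge and remains an end. By Proposition~\ref{prop: general}(a) this contradicts $(**)$.

Let $n=5$, so that $z=z_3$. By \eqref{eq: last} we have $\Lambda\geq e_x-1$, and equality means $\ell^+(z)=2$. We distinguish three cases according to the second end of $\Gamma_{j+1}^+$.
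\medskip

\emph{The second end is an old end.} The twist is simple, so it consists of a new edge at an old end followed by a lost edge at $z$. The possibilities and their contributions to \eqref{eq: Lambda} are
\begin{equation}
\label{eq: trails}
\begin{array}{l|cccc}
\text{new edge}&z_0g\ \ (e_x=0)&fg&gz_2&fz_2\\
\text{lost edge}&gz&gz&z_2z&z_2z\\\hline
\text{contribution}&-1&0&-1&0
\end{array}
\end{equation}
In each column the contribution is at most $e_x-1$. So $\ell^+(z)=2$, contrary to $(**)$.
\medskip

\emph{The second end is neither an old end nor $z$.} By Proposition~\ref{prop: general}(a) there are two new and two lost edges. They form two alternating trails whose endpoints are the four ends. Suppose that the trails have lengths $1$ and $3$. By Proposition~\ref{prop: general}(b) they meet, and we can recombine them at a common vertex. So we may assume that both have length $2$ and start with a new edge at an old end.

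The trail ending at $z$ occurs in \eqref{eq: trails}. The vertex $z$ cannot lose both of its edges, since then $g$ would need two new edges and $z$ a third one. Hence the other trail contributes at most $0$ to $\Lambda$. It follows that $\ell^+(z)=2$, that the first trail contributes $e_x-1$ and that the other contributes $0$.

A loose link contributes at most $-1$, and doubling $z_0z_1$ loses $z_1z_2$. So the new edge of the other trail contains $f$, and $e_x=1$. The first trail then starts at $f$, and the other starts at $g$ with the edge $gf$. Thus the new edges are $fz_2$ and $fg$, and the lost edges are $z_2z$ and $fz_0$.

We compute the coefficient of $q^2\theta$ at level $j+1$. By $(**)$ only these four edges matter. We have $\delta(f)=0$, $\delta(z)=3$ and $\delta(g)=\delta(z_0)=\delta(z_2)=2$. By Lemma~\ref{lem: moments}(a) the single edges contribute $1+1+2-1=3$, and by Lemma~\ref{lem: moments}(c) the two new edges together contribute $1$. The two disjoint pairs $\{fg,z_2z\}$ and $\{fz_0,z_2z\}$ give
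\[
\Big(\frac{\theta^2}{1-\theta}+\frac{(1-\theta)^2}{\theta}\Big)\frac{(1-\theta)^2}{\theta}=-3\theta+O(1).
\]
The total is $1$, contrary to Lemma~\ref{lem: pieces}.
\medskip

\emph{The vertex $z$ is isolated.} Now $\sum\mu(e)^2=6$, both edges at $z$ are lost, and $g$ has two new edges. These are not parallel, as that would require a third lost edge and give $\sum\mu(e)^2\geq7$. So there are exactly three new edges. If none of them doubles an edge of the path, then all are loose except possibly $fg$. Hence $\Lambda\leq1-(3-e_x)<e_x-1$, a contradiction.

Otherwise $\Gamma_{j+1}^+$ consists of $z$, a doubled edge and a triangle through $g$. If the triangle is $gz_1z_2$, then $\Lambda=-2$, which is too small. If it is $gfz_0$, then $\{fg,z_0z_1,z_2z\}$ is the only triple of disjoint new or lost edges, contrary to Proposition~\ref{prop: general}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

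Clearly (ii) implies (i), and the converse is Lemma~\ref{lem: cyclo}. That (iii) implies (ii) is Proctor's theorem \cite{Proctor}. Now let $P$ be Gaussian. If $P$ is a chain, it occurs in \eqref{eq: list}. Otherwise no level is twisted by Lemmas~\ref{lem: kinds}, \ref{lem: doubling} and~\ref{lem: rot2}, and so $P$ is minuscule by Proposition~\ref{prop: planar}. \qed

\begin{rem}
The expansion \eqref{eq: R} is valid for every graded Gaussian poset, and the proof of Lemma~\ref{lem: two} shows that each element has at most two upper and two lower covers also when $n_1>1$. The graphs $\Gamma_j^\pm$ then contain $n_1$ paths instead of one, and our analysis of twisted levels does not cover this case.
\end{rem}

\end{document}
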